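\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\calY}{\mathcal Y}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}

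\title[Kernel EDMD without the curse of dimensionality]{Kernel EDMD without the curse of dimensionality\\ for prediction and control of network systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kernel Extended Dynamic Mode Decomposition (kEDMD) learns a linear surrogate of a nonlinear system by approximating its Koopman operator. We prove that it can do so free of the curse of dimensionality. For ordinary and stochastic differential equations on a graph of bounded degree, we give a kernel, independent of the dynamics, for which the full prediction error decays polynomially in the number of samples at every time horizon. Neither the exponent nor the constants depend on the number of nodes. It suffices that the drift is Lipschitz and the additive noise is non-degenerate, or that the drift is analytic. No invariance of the Reproducing Kernel Hilbert Space is assumed. The bound covers all powers of the kEDMD matrix and extends to control-affine systems. Lower bounds show that the curse persists for deterministic networks of any finite smoothness, and that the exponent must depend on the horizon.
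\end{abstract}

\maketitle

\section{Introduction}

\noindent Extended Dynamic Mode Decomposition (EDMD, \cite{WKR}) fits a matrix to snapshots of a dynamical system. The matrix approximates the Koopman operator on a dictionary of observables, and its powers are used for prediction and control. Classical dictionaries grow exponentially with the state dimension $d$. Kernel EDMD (kEDMD, \cite{WRK}) was introduced to avoid this growth: its dictionary consists of the kernel features at the $m$ data points, whatever $d$ is. This leaves open whether $m$ itself has to grow with $d$.

The available error analysis does not answer this question. Philipp, Schaller, Worthmann, Peitz and N\"uske \cite{PSWPN} bound the error of kEDMD for i.i.d.\ data from a user-defined distribution. Their bound involves the Mercer eigenvalues and their gaps, and it controls the full error if the Reproducing Kernel Hilbert Space (RKHS) is invariant under the Koopman operator. The rates in \cite{KLNP,LMMG} likewise rest on regularity hypotheses for the unknown operator. For the Gaussian kernel and deterministic dynamics, invariance forces the system to be affine \cite{GAJKR}. For Sobolev kernels it was verified in \cite{KPSSW,HPSW}, but the resulting bounds are powers of the fill distance, which is at best of order $m^{-1/d}$. The super-polynomial rates for holomorphic dynamics in \cite{FMBB} have constants that depend on a $d$-dimensional domain of holomorphy.

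Some structure is needed, and a common one is a network in which each node interacts with a few neighbors. Oscillator networks, chains of particles and lattice models are of this type. Such sparsity was used for Koopman operators in \cite{SK}, where the system contains autonomous subsystems, and in \cite{GSWS}, where local generator models are learned and then coupled. In a general network there are no autonomous subsystems, and a propagated observable depends on all nodes. One can neglect the nodes beyond a radius $r(\veps)$, as in the theory of decaying sensitivity \cite{SSKG}. This leaves a Lipschitz function whose number of variables tends to infinity with $1/\veps$, and the resulting cost is not polynomial in $1/\veps$.

In this work we obtain polynomial, dimension-free bounds from assumptions on the coefficients of the system. To our knowledge, they are the first such bounds on the full error of kEDMD for nonlinear networks with arbitrary coupling strength and horizon. The main tool is an expansion of a propagated observable in the digits of the initial state. A term that reads $n$ digits is exponentially small in $n$, and it vanishes unless these digits belong to a connected cluster of nodes. A kernel built from a random walk on the graph represents such terms at a cost exponential in $n$.

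The closest results we know concern spin systems. For quantum dynamics, Wild and Alhambra \cite{WA} and McDonough, Yin, Lucas and Zhang \cite{MYLZ} showed that connected clusters yield simulation costs polynomial in $1/\veps$ at any fixed time. The idea of expanding in clusters rather than truncating to balls comes from there; see also \cite{KLWY} for cluster dictionaries for Markov spin dynamics. In those settings each node has a finite-dimensional space of observables, and Theorem~\ref{t:lower}(a) shows that the conclusion can fail for continuous states. Cluster expansions of Girsanov densities are classical for weakly interacting diffusions \cite{MRZ}. We remove the smallness of the interaction by expanding around a waveform relaxation iterate \cite{LRS}. We also borrow random walk kernels \cite{GFW} and random binning \cite{RR}.

\section{Summary of the main results}

We consider a system $dX_s=b(X_s)\,ds+\sigma\,dW_s$ on a graph of bounded degree, with Koopman operator $(K^t\psi)(x)=\bE[\psi(X_t)\,|\,X_0=x]$. From $m$ snapshot pairs with lag $t$ and initial states drawn from a measure $\mu$, we compute the regularized kEDMD estimator $\wh K$. Let $V(r)$ be the largest number of nodes in a ball of radius $r$. Below, $C$ is independent of the number of nodes, and $\psi$ is a local observable or a spatial average of such.

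\smallskip
\noindent\textbf{First main result: dimension-free prediction}, cf.\ Theorem~\ref{t:main}. Let the drift be Lipschitz and the noise non-degenerate, or let the drift be analytic. With probability at least $1-\delta$, for all $n\ge1$ and $T=nt$,
\[
\|K^{T}\psi-\wh K^n\psi\|_{L^2(\mu)}\le Ce^{CT}nL^{\frac{n-1}2}\Big(\frac{\ln(8/\delta)}m\Big)^{\frac1{C\,V(C(1+T))}}.
\]
Here $L$ measures the non-invariance of $\mu$ and plays no role for $n=1$. The exponent is thus set by the number of nodes within reach in time $T$, however large the network is.

\smallskip
\noindent\textbf{Second main result: control systems}, cf.\ Theorem~\ref{t:control}. The same bound holds for the lifted model of a control-affine system, simultaneously for all sequences of sampled control values. Interpolating between these values adds a dimension-free bias.

\smallskip
\noindent\textbf{Third main result: lower bounds}, cf.\ Theorem~\ref{t:lower}. For deterministic chains with $C^r$ drift, no kernel and no fixed dictionary achieves an exponent larger than $2(r+1)/(d-2)$. Hence it is the noise, or the analyticity, that removes the curse. For analytic systems on binary trees the optimal exponent is $e^{-\Theta(T)}$. On subgraphs of $\Z^D$, $D\ge2$, it lies between constant multiples of $T^{-D}$ and $T^{1-D}$.

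\smallskip
Section~\ref{s:setting} contains the assumptions, the kernel and the algorithm. Sections~\ref{s:main}, \ref{s:control} and \ref{s:lower} treat the three results in turn. The expansion behind the upper bounds is proved in the appendices.

\section{Setting}\label{s:setting}

\subsection{Stochastic differential equations on networks}
Let $G$ be a finite graph with node set $I$ and degrees at most $\Delta\ge1$. We write $B(i,r)$ for the set of nodes within distance $r$ of $i$, and
\[
V(r)=\max_{i\in I}\#B(i,r)\le(\Delta+1)^r .
\]
Node $i$ has a state $x_i\in\R^q$, so that $d=q\,\#I$. The symbol $|\cdot|$ denotes the maximum norm, and Lipschitz constants and matrix norms refer to it. A function is \emph{local at $i$} if it depends only on the $x_j$ with $j\in B(i,1)$. We consider
\begin{equation}\label{e:sde}
dX_i=b_i(X)\,ds+\sigma_i\,dW_i,\qquad i\in I,
\end{equation}
with constant matrices $\sigma_i\in\R^{q\times q}$ and independent $q$-dimensional Brownian motions $W_i$. The transition kernel is $\rho_t$, and $(K^t\phi)(x)=\int\phi(y)\,\rho_t(x,dy)$. Our observables have the form
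\begin{equation}\label{e:obs}
\psi=\sum_{o\in I}c_o\psi_o,\qquad \sum_{o\in I}|c_o|\le1,
\end{equation}
where $\psi_o$ is local at $o$, bounded by $1$ and $1$-Lipschitz.

\subsection{Assumptions}
Let $\mu$ be a probability measure on $\R^d$ and let $\Lambda\ge2$.

\begin{ass}\label{a:main}
The following two conditions hold.
\begin{enumerate}
\item[(H1)] Each $b_i$ is local at $i$, $b$ is $\Lambda$-Lipschitz, $|b(0)|\le\Lambda$ and $\|\sigma_i\|\le\Lambda$.
\item[(H2)] $\int\exp\big(\Lambda^{-1}\sum_{j\in S}|x_j|^2\big)\,d\mu(x)\le\Lambda^{\#S}$ for all $S\subset I$.
\end{enumerate}
In addition, one of the following holds.
\begin{enumerate}
\item[(N)] \emph{Noise.} For each $i$ we have $b_i(x)-b_i(y)\in\operatorname{ran}\sigma_i$ whenever $x_i=y_i$, and the pseudo-inverse satisfies $\|\sigma_i^\dagger\|\le\Lambda$.
\item[(A)] \emph{Analyticity.} There is a closed interval $J\subset\R$ with non-empty interior such that, for $\mu$-a.e.\ initial value, the solution a.s.\ stays in $\calY=J^d$. The restrictions of $b$ and $\psi_o$ to $\calY$ extend holomorphically to $\{z\in\C^d:\dist(z,\calY)<1/\Lambda\}$. On this set, $b$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz, and each $\psi_o$ is bounded by $1$ and $1$-Lipschitz.
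\end{enumerate}
\end{ass}

For predictions over more than one step we also use the following condition from \cite{PSWPN}, with $L\ge1$:
\begin{equation}\label{e:L}
\int\rho_t(x,A)\,d\mu(x)\le L\,\mu(A)\qquad\text{for all Borel sets }A.
\end{equation}

\begin{rem}\label{r:ass}
{\bf (a)} Condition (N) covers every Lipschitz drift if the $\sigma_i$ are uniformly invertible. It also covers kinetic Langevin networks with Lipschitz forces, where the noise acts only on the momenta. Condition (A) covers Kuramoto networks with or without noise ($J=\R$), and polynomial ODEs whose trajectories stay in a cube. No weak coupling, stability or ergodicity is required.

\smallskip\noindent
{\bf (b)} Every measure on $[-M,M]^d$ satisfies (H2) with $\Lambda=\max\{e,M^2\}$. No density is needed.

\smallskip\noindent
{\bf (c)} An invariant measure satisfies \eqref{e:L} with $L=1$. Alternatively, start from any law $\mu_0$ and stop after a geometrically distributed number of steps. This samples $\mu=(1-\beta)\sum_{j\ge0}\beta^j\mu_j$, where $\mu_j$ is the law of $X_{jt}$, and \eqref{e:L} holds with $L=1/\beta$ in every dimension. This $\mu$ satisfies (H2) if the $\mu_j$ do so uniformly.

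\smallskip\noindent
{\bf (d)} If $b$ and $\psi$ are $1$-periodic, one may take $\mu$ on $[0,1)^d$, reduce the data modulo $1$, and read \eqref{e:L} on the torus. The proofs do not change.
\end{rem}

\subsection{The kernel and its Hilbert space}
Let $P$ be the stochastic matrix with $P_{ij}=1/(\Delta+1)$ for neighbors $i,j$ and the remaining mass on the diagonal. For $x,y\in\R^d$ let $E=E(x,y)$ be the diagonal matrix with entries $E_j=\frac12(1+e^{-\|x_j-y_j\|_1})$. Given a probability vector $\pi$ on $I$, we define
\begin{equation}\label{e:kernel}
k_o(x,y)=\big[(2\,\mathrm{Id}-EP)^{-1}E\mathbf 1\big]_o,\qquad k=\sum_{o\in I}\pi_ok_o .
\end{equation}
One evaluation of $k$ amounts to one sparse, diagonally dominant linear system. If $(i_\nu)$ is the random walk with transition matrix $P$ and $i_0=o$, the Neumann series gives
\begin{equation}\label{e:walk}
k_o=\sum_{n\ge0}2^{-n-1}\,\bE\big[E_{i_0}\cdots E_{i_n}\big].
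\end{equation}
Hence $k_o$ and $k$ are continuous positive definite kernels with diagonal $1$. Let $\bH_o$ and $\bH$ be their RKHSs, and put $\Phi(x)=k(x,\cdot)$. To the observable \eqref{e:obs} we attach
\[
\kappa=\max\Big\{1,\Big(\sum_{o:\,c_o\ne0}c_o^2/\pi_o\Big)^{1/2}\Big\},
\]
which we assume finite. We have $\kappa=1$ if $\pi_o=|c_o|/\sum_i|c_i|$. Examples are a single local observable with a point mass $\pi$, and a spatial average with uniform $\pi$. Uniform $\pi$ serves all observables \eqref{e:obs} with $\kappa^2\le\#I$.

We write $k'\preceq k''$ if $k''-k'$ is a positive definite kernel. We use three standard facts \cite{Aro,SC}. If $k'\preceq c^2k''$, then the RKHS of $k'$ embeds into that of $k''$ with norm at most $c$. If $g_o\in\bH_o$, then $\|\sum_oc_og_o\|_\bH\le\kappa\max_o\|g_o\|_{\bH_o}$. If $k'(x,y)=\langle\phi(x),\phi(y)\rangle$ in some Hilbert space, then $\langle w,\phi(\cdot)\rangle$ lies in the RKHS of $k'$ with norm at most $\|w\|$.

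\begin{lem}\label{l:kernel}
If $S\subset I$ is connected and contains $o$, then
\[
\prod_{j\in S}e^{-\|x_j-y_j\|_1}\preceq(4\Delta+4)^{2\#S}\,k_o(x,y).
\]
\end{lem}
\begin{proof}
Traversing a spanning tree gives a walk of length $n=2\#S-2$ from $o$ with range $S$. Its probability is $(\Delta+1)^{-n}$. Multiply out its contribution to \eqref{e:walk}, and keep the term that takes the exponential at the first visit to each node and $1$ at later visits. Its coefficient is $4^{-n-1}(\Delta+1)^{-n}$, and all other terms are positive definite.
\end{proof}

\subsection{Data samples and kernel EDMD}
Let $(x^p,y^p)$, $p=1,\dots,m$, be i.i.d.\ with law $\rho_t(x,dy)\,d\mu(x)$, where $t>0$ is arbitrary. Define
\[
\wh C_X=\frac1m\sum_p\Phi(x^p)\otimes\Phi(x^p),\quad
\wh C_Y=\frac1m\sum_p\Phi(y^p)\otimes\Phi(y^p),\quad
v_\phi=\frac1m\sum_p\phi(y^p)\Phi(x^p),
\]
and let $\wh C_{XY}$ be the operator $\phi\mapsto v_\phi$ on $\bH$. We denote the expectations of the three operators by $C_X$, $C_Y$ and $C_{XY}$. If $\iota:\bH\to L^2(\mu)$ is the inclusion map, then $C_X=\iota^*\iota$ and $\bE v_\phi=\iota^*K^t\phi$ for bounded measurable $\phi$. The kEDMD estimator with Tikhonov parameter $\la>0$ is
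\[
\wh K\phi=(\wh C_X+\la)^{-1}v_\phi .
\]
It maps into $\calD=\operatorname{span}\{\Phi(x^1),\dots,\Phi(x^m)\}$. On coefficient vectors it acts by the usual matrix $(\Psi(X)+m\la)^{-1}\Psi(Y)^\top$, where $\Psi(X)=(k(x^p,x^{p'}))$ and $\Psi(Y)=(k(x^p,y^{p'}))$. We abbreviate $\|\cdot\|_\mu=\|\cdot\|_{L^2(\mu)}$.

\section{Dimension-free bound on the prediction error}\label{s:main}

We first study one application of $\wh K$ in the random norm $\|h\|_*=\|(\wh C_X+\la)^{1/2}h\|_\bH$. The probabilistic input is the Hoeffding argument of \cite{PSWPN}.

\begin{prop}\label{p:step}
Let $\psi$ be measurable with $|\psi|\le1$, let $\delta\in(0,1)$, and put $\la=(32\ln(8/\delta)/m)^{1/2}$. With probability at least $1-\delta$, we have $\|\cdot\|_\mu\le\|\cdot\|_*$ on $\bH$ and, for all $g,g',h\in\bH$,
\begin{align}
\|\wh K\psi-g'\|_*&\le\|K^t\psi-g'\|_\mu+\sqrt\la\,\big(\tfrac12+\tfrac32\|g'\|_\bH\big),\label{e:s1}\\
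\|\wh Kg-g'\|_*&\le\|K^tg-g'\|_\mu+\sqrt\la\,\big(\tfrac12\|g\|_\bH+\tfrac32\|g'\|_\bH\big),\label{e:s2}\\
\|\wh Kh\|_*&\le\sqrt L\,\|h\|_*\qquad\text{if \eqref{e:L} holds.}\label{e:s3}
\end{align}
\end{prop}
\begin{proof}
The mean of $m$ independent centered Hilbert space valued variables of norm at most $2$ has norm larger than $\veps$ with probability at most $2e^{-m\veps^2/8}$, see \cite[Theorem 3.5]{Pin}. We apply this with $\veps=\la/2$ to $v_\psi$ and, in the Hilbert--Schmidt norm, to $\wh C_X$, $\wh C_Y$ and $\wh C_{XY}$. With probability at least $1-\delta$, all four are within $\la/2$ of their expectations.

Put $A=\wh C_X+\la$. Then $\iota^*\iota\le A$, which gives $\|\cdot\|_\mu\le\|\cdot\|_*$ and $\|A^{-1/2}\iota^*\|\le1$. Applying $A^{-1/2}$ to the identity
\[
A(\wh K\phi-g')=\iota^*(K^t\phi-g')+(v_\phi-\iota^*K^t\phi)+(C_X-\wh C_X)g'-\la g'
\]
with $\phi=\psi$ and $\phi=g$ yields \eqref{e:s1} and \eqref{e:s2}. For $h,h'\in\bH$, the Cauchy--Schwarz inequality gives $|\langle v_h,h'\rangle|\le\langle\wh C_Yh,h\rangle^{1/2}\|h'\|_*$. Hence $\|\wh Kh\|_*^2\le\langle\wh C_Yh,h\rangle$. By \eqref{e:L} we have $C_Y\le LC_X$, so that
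\[
\wh C_Y\le LC_X+\la/2\le L\wh C_X+(L+1)\la/2\le LA .
\]
This proves \eqref{e:s3}.
\end{proof}

The next proposition takes the place of RKHS invariance. It is the core of the paper and is proved in Appendices \ref{a:local}--\ref{a:rkhs}.

\begin{prop}\label{p:approx}
Under Assumption~\ref{a:main} there is $C\ge1$, depending only on $\Lambda,\Delta,q$, with the following property. For all $T>0$ and $\varrho\ge1$ there is $g\in\bH$ with
\[
\|g\|_\bH\le\kappa\varrho\qquad\text{and}\qquad
\|K^T\psi-g\|_\mu\le Ce^{CT}\varrho^{-\frac1{C\,V(C(1+T))}} .
\]
The same holds for $x\mapsto\bE[\psi(X_T)\,|\,X_0=x]$ if the drift is piecewise constant in time and Assumption~\ref{a:main} holds uniformly in time.
\end{prop}

\begin{thm}\label{t:main}
Let Assumption~\ref{a:main} hold, let $\delta\in(0,1)$ and $m\ge32\kappa^4\ln(8/\delta)$, and put $\la=(32\ln(8/\delta)/m)^{1/2}$. There is $C\ge1$, depending only on $\Lambda,\Delta,q$, such that with probability at least $1-\delta$ the bound
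\begin{equation}\label{e:main}
\|K^{T}\psi-\wh K^n\psi\|_\mu\le Ce^{CT}\,n\,L^{\frac{n-1}2}\,(\kappa^2\la)^{\frac1{C\,V(C(1+T))}},\qquad T=nt,
\end{equation}
holds for $n=1$ and, if \eqref{e:L} is satisfied, for all $n\ge1$ simultaneously.
\end{thm}
\begin{proof}
We work on the event of Proposition~\ref{p:step}. Fix $n$ and put $\varrho=(\kappa^2\la)^{-1/4}\ge1$. Let $\veps$ be the error bound in Proposition~\ref{p:approx} for $T=nt$. This bound is monotone in $T$. Hence for $j=1,\dots,n$ there are $g_j$ with $\|g_j\|_\bH\le\kappa\varrho$ and $\|K^{jt}\psi-g_j\|_\mu\le\veps$. Set
\[
a_j=\|\wh K^j\psi-g_j\|_*+\veps,\qquad a=2\veps+2\sqrt\la\,\kappa\varrho .
\]
By \eqref{e:s1}, $a_1\le a$. Jensen's inequality and \eqref{e:L} show that $K^t$ has norm at most $\sqrt L$ on $L^2(\mu)$, so $\|K^tg_j-g_{j+1}\|_\mu\le(\sqrt L+1)\veps$. We write
\[
\wh K^{j+1}\psi-g_{j+1}=\wh K(\wh K^j\psi-g_j)+(\wh Kg_j-g_{j+1})
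\]
and obtain $a_{j+1}\le\sqrt L\,a_j+a$ from \eqref{e:s3} and \eqref{e:s2}. Therefore
\[
\|K^T\psi-\wh K^n\psi\|_\mu\le a_n\le nL^{(n-1)/2}a .
\]
Since $\sqrt\la\,\kappa\varrho=(\kappa^2\la)^{1/4}$, the claim follows after enlarging $C$.
\end{proof}

\begin{rem}
{\bf (a)} For accuracy $\veps\in(0,1)$ it suffices to take
\[
m\ge\kappa^4\ln(8/\delta)\,\big(Ce^{CT}nL^{(n-1)/2}/\veps\big)^{C\,V(C(1+T))}
\]
with a larger $C$. For $\kappa=1$ this is independent of $d$. For uniform $\pi$, one matrix predicts any given local observable, at any node, from $O(d^2)$ samples at fixed accuracy and horizon.

\smallskip\noindent
{\bf (b)} The algorithm does not use $\Lambda$ or $T$, nor which of (N) and (A) holds. It does use the graph. The constant $C$ produced by the proof is large, and we make no attempt to optimize it. State-dependent diffusion matrices are not covered.
\end{rem}

\section{Extension to control-affine systems}\label{s:control}

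We now let the drift in \eqref{e:sde} be
\[
b(x,u)=f(x)+\sum_{l=1}^{n_u}u_lg_l(x),
\]
where the control is held constant over intervals of length $t$. We write $K_u$ for the Koopman operator of one such interval. Applying $u^1$ first and $u^n$ last propagates $\psi$ to $K_{u^1}\cdots K_{u^n}\psi$.

Let $\calU_0\subset\R^{n_u}$ be a finite set of sampled control values. We suppose that the drifts $b(\cdot,v)$, $v\in\calU_0$, satisfy \eqref{e:L} and Assumption~\ref{a:main}, either all with (N) or all with (A) and the same $\calY$. In the second case the solutions have to stay in $\calY$ for all $\calU_0$-valued control sequences. The sampling of Remark~\ref{r:ass}(c) with uniformly random controls gives \eqref{e:L} with $L=\#\calU_0/\beta$.

From common initial states $x^p$ and successors for each $v\in\calU_0$ we compute estimators $\wh K_v$. For a convex combination $u=\sum_v\theta_vv$ we put $\wh K_u=\sum_v\theta_v\wh K_v$. If $\calU_0$ is the vertex set of a simplex, this is the bilinear construction used in \cite{PSWPN}.

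\begin{thm}\label{t:control}
Let $\la=(32\ln(8\,\#\calU_0/\delta)/m)^{1/2}$ and suppose that $\kappa^2\la\le1$. With probability at least $1-\delta$, for all $n\ge1$ and all convex combinations $u^j=\sum_v\theta^j_vv$, $j=1,\dots,n$,
\[
\|K_{u^1}\cdots K_{u^n}\psi-\wh K_{u^1}\cdots\wh K_{u^n}\psi\|_\mu
\le Ce^{CT}\Big(nL^{\frac{n-1}2}(\kappa^2\la)^{\frac1{C\,V(C(1+T))}}+\gamma\,t\sqrt n\Big).
\]
Here $T=nt$, $C$ depends only on $\Lambda,\Delta,q$, and
\[
\gamma=\sup\big\{|b(x,v)-b(x,u^j)|:x\in\R^d,\ 1\le j\le n,\ \theta^j_v>0\big\}.
\]
In particular, the last term vanishes for sequences of sampled control values.
\end{thm}
\begin{proof}
With probability at least $1-\delta$, Proposition~\ref{p:step} holds for all $v\in\calU_0$, with a common norm $\|\cdot\|_*$. For $v^1,\dots,v^n\in\calU_0$, the time-dependent version of Proposition~\ref{p:approx} applies to each function $K_{v^j}\cdots K_{v^n}\psi$. The proof of Theorem~\ref{t:main} then gives the assertion with $\gamma=0$.

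In general, let $U^1,\dots,U^n$ be independent of each other, of the data and of $W$, with $U^j=v$ having probability $\theta^j_v$. Then $\wh K_{u^1}\cdots\wh K_{u^n}=\bE_U\wh K_{U^1}\cdots\wh K_{U^n}$. It remains to compare the solutions $X$ and $X'$ for the controls $u$ and $U$, with the same initial value and noise. We have
\[
X'_s-X_s=\int_0^s\big(b(X',U)-b(X,U)\big)\,dr+\int_0^s\big(b(X,U)-b(X,u)\big)\,dr .
\]
Given $W$, each scalar component of the last integral is a sum of at most $n$ independent centered terms bounded by $\gamma t$. By locality, $\phi(s)=\max_i\bE|X'_i(s)-X_i(s)|$ therefore satisfies
\[
\phi(s)\le q\gamma t\sqrt n+\Lambda(\Delta+1)\int_0^s\phi(r)\,dr .
\]
Gronwall's lemma and $\bE|\psi(X'_T)-\psi(X_T)|\le(\Delta+1)\phi(T)$ finish the proof.
\end{proof}

\section{Lower bounds}\label{s:lower}

Fix a graph, a measure $\mu$, an observable $\psi$ and a time $T$. For a family $\mathcal B$ of drifts, with $\sigma=0$, let
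\[
w_m(\mathcal B)=\inf_{\calD}\ \sup_{b\in\mathcal B}\ \big(\bE\dist_{L^2(\mu)}(K_b^T\psi,\calD)^2\big)^{1/2}.
\]
The infimum runs over random subspaces of dimension at most $m$ whose law does not depend on $b$. This quantity bounds from below the worst-case root mean square error of EDMD with any $m$ fixed observables, and of kEDMD with any fixed kernel, any regularization and $m$ samples from $\mu$.

\begin{thm}\label{t:lower}
Let $q=2$ and $m\ge2$. In each of the following cases there are a measure $\mu$ on $[-1,1]^d$, a local observable $\psi$ and a family $\mathcal B$ with the stated properties.
\begin{enumerate}
\item[(a)] For $r\ge1$, $T=1$ and the path with $N\ge2$ nodes, the drifts are local, their partial derivatives up to order $r$ are bounded by a constant depending only on $r$, and
\[
w_m(\mathcal B)\ge c_{r,N}\,m^{-(r+1)/(N-1)},\qquad c_{r,N}>0.
\]
\item[(b)] For $T\ge24$ and a suitable binary tree, Assumption~\ref{a:main} holds with {\rm(A)} and an absolute $\Lambda$, and $w_m(\mathcal B)\ge\frac16m^{-Ce^{-cT}}$ with absolute constants $c,C>0$.
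\item[(c)] For $D\ge2$, $T\ge3\cdot4^D$ and a suitable cube in $\Z^D$, Assumption~\ref{a:main} holds with {\rm(A)}, and $w_m(\mathcal B)\ge\frac16m^{-CT^{1-D}}$. Here $\Lambda$ and $C$ depend only on $D$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{t:main} for $n=1$, part (b) identifies the optimal dimension-free exponent on binary trees as $e^{-\Theta(T)}$. On lattices the two theorems leave a gap of one factor $T$, which we do not close. We do not claim that the dependence on $T$ is optimal under (N).

\begin{proof}
We use the classical orthogonality argument, cf.\ \cite{Bar}. Suppose that $M\ge2m$ of the functions $K_b^T\psi$ are orthogonal with norms at least $a$. By Bessel's inequality, their average squared distance to any $m$-dimensional space is at least $a^2(1-m/M)$. Hence $w_m\ge a/\sqrt2$.

\smallskip\noindent
{\bf (a)} Let node $1$ have the state $(y,z_1)$ and node $j\ge2$ the state $(s_j,z_j)$. Under $\mu$, let the $s_j$ be independent and uniform on $[0,1]$, and let $y=z=0$. Put $M=\lceil(2m)^{1/(N-1)}\rceil$ and $\nu=4\pi N!\,M$. For $(l_2,\dots,l_N)\in\{1,\dots,M\}^{N-1}$ let $v_j=2\pi l_j\,j!/\nu\le\frac12$ and
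\[
\dot y=\nu^{-r}\cos(\nu z_1)z_2,\qquad\dot z_1=z_2,\qquad\dot s_j=0,\qquad\dot z_j=z_{j+1}+v_js_j\quad(j\ge2),
\]
where $z_{N+1}=0$. Up to time $1$ the solutions stay in $[-1,1]^d$. We multiply each right-hand side by a fixed smooth cutoff in its own variables, which gives the derivative bounds. Integration yields $z_1(1)=\sum_jv_js_j/j!$ and
\[
y(1)=\nu^{-r-1}\sin(\nu z_1(1))=\nu^{-r-1}\sin\Big(2\pi\sum_jl_js_j\Big).
\]
Take a smooth admissible $\psi$ that equals $y/2$ for $|y|\le1$. We obtain $M^{N-1}\ge2m$ orthogonal functions of norm $\nu^{-r-1}/\sqrt8$.

\smallskip\noindent
{\bf (b), (c)} Consider a graph with $N$ nodes and a spanning tree rooted at $o$. Node $v$ has the state $(s_v,z_v)$. Under $\mu$, let the $s_v$ be independent random signs and let $z=0$. For $\theta\in\{0,1\}^I$ let
\[
\dot s_v=0,\qquad\dot z_v=s_v^{\theta_v}(1-z_v^2)\prod_{w\text{ child of }v}z_w,\qquad\psi=z_o/2
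\]
on the invariant cube $[-1,1]^d$. Outside the cube we compose with the coordinatewise projection onto it. Then (A) holds with $\Lambda$ depending only on $\Delta$. By induction from the leaves, $z_v(\tau)$ equals $a_v(\tau)$ times the product of the $s_w^{\theta_w}$ over the subtree of $v$, where
\[
a_v(\tau)=\tanh\int_0^\tau\prod_{w\text{ child of }v}a_w(\tau')\,d\tau'.
\]
So we have $2^N$ orthogonal functions of norm $a_o(T)/2$.

The $a_v$ are non-decreasing. Let $\hgt(v)$ be the height of the subtree of $v$, and let $p=\lfloor2^{-\Delta}T/3\rfloor\ge1$. Define $\tau_h=2^\Delta(h+1)$ for $h\le p$ and $\tau_h=\tau_{h-1}+(p/h)^2$ for $h>p$. Then $\tau_h\le T$ for all $h$. Since $\tanh1>\frac12$, we have $a_v(\tau_{\hgt(v)})\ge\frac12$ if $\hgt(v)\le p$. For the higher nodes we use $\tanh y\ge y/2$ on $[0,1]$, and induction gives
\[
a_o(T)\ge\frac12\prod_{\hgt(v)>p}2^{-\Delta}\Big(\frac p{\hgt(v)}\Big)^2 .
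\]
With $N(h)=\#\{v:\hgt(v)>h\}$, this implies
\begin{equation}\label{e:amp}
-\ln(2a_o(T))\le C\sum_{j\ge0}N(2^jp).
\end{equation}

In a complete binary tree, $N(h)\le2^{-h}N$. On the cube $\{0,\dots,2^H-1\}^D$ we choose the following spanning tree. The parent of $v\ne0$ arises by lowering by one a coordinate of smallest $2$-adic valuation, where $0$ has infinite valuation. For $j\le H$, call a node \emph{$j$-coarse} if at least $D-1$ of its coordinates are divisible by $2^j$. There are at most $DN2^{-j(D-1)}$ such nodes, and their parents are again $j$-coarse. At any other node, the lowered coordinate is not divisible by $2^j$. Along a path of such nodes each coordinate is therefore lowered fewer than $2^j$ times, so these nodes have height less than $D2^j$. As all heights are less than $D2^H$, we get $N(h)\le CNh^{1-D}$.

Now take the smallest tree or cube with $2^N\ge2m$, so that $N\le C\ln m$. The right-hand side of \eqref{e:amp} is at most $C2^{-p}\ln m$ or $Cp^{1-D}\ln m$, respectively. Since $w_m\ge a_o(T)/\sqrt8$, both claims follow.
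\end{proof}

\appendix

\section{A local approximate solution}\label{a:local}

In the appendices we fix $T>0$ and $o\in I$, and we study $f(x)=\bE[\psi_o(X_T)\,|\,X_0=x]$. The drift may depend on time as in Proposition~\ref{p:approx}; we suppress this in the notation. For paths, $\|\cdot\|$ is the supremum norm on $[0,T]$. Put
\[
R=\lceil C_0(1+T)\rceil,\qquad V=V(2R),\qquad\Gamma=(\Delta+1)^{8R},\qquad h_\ell=\Gamma^{-6(\ell+1)}\quad(\ell\ge0).
\]
Note that $V\le\Gamma^{1/4}$. We write $a\lesssim a'$ if $a\le C'e^{C'T}a'$ with $C'$ depending on $\Lambda,\Delta,q$, but not on $C_0$. We fix $C_0=C_0(\Lambda,\Delta,q)$ so large that $\Gamma^{1/4}$ exceeds each of the finitely many such factors and constants below, and that
\begin{equation}\label{e:R}
(\Lambda T)^\nu/\nu!\le h_0\qquad\text{for }\nu\in\{R-1,R\}.
\end{equation}
This is possible because $\Gamma\ge2^{8C_0(1+T)}$ and $(\Lambda T)^\nu/\nu!\le(2e\Lambda/C_0)^\nu$ for these $\nu$.

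Set $\xi^0=0$ and define $\xi^{\nu+1}$ node by node through
\[
d\xi_i^{\nu+1}=b_i(\xi_i^{\nu+1},\xi^\nu_{-i})\,ds+\sigma_i\,dW_i,\qquad\xi^{\nu+1}_i(0)=x_i,
\]
where the index $-i$ stands for the nodes other than $i$. With $\xi=\xi^R$ and $e_i=b_i(\xi)-b_i(\xi_i,\xi^{R-1}_{-i})$, we have
\begin{equation}\label{e:xi}
d\xi_i=(b_i(\xi)-e_i)\,ds+\sigma_i\,dW_i .
\end{equation}
Let $|x|_i=\max_{j\in B(i,R)}|x_j|$ and $W_i^*=\max_{j\in B(i,R)}\|W_j\|$.

\begin{lem}\label{l:local}
The processes $\xi_i$ and $e_i$ are adapted. They depend only on the $(x_j,W_j)$ with $j\in B(i,R-1)$ and $j\in B(i,R)$, respectively. Pathwise,
\[
\|\xi(x)-\xi(y)\|+\|e(x)-e(y)\|\lesssim|x-y|,\qquad\|e_i(x)\|\lesssim h_0(1+|x|_i+W_i^*).
\]
If $|b|\le\Lambda$ everywhere, then also $\|X-\xi\|\lesssim h_0$.
\end{lem}
\begin{proof}
The dependence is clear by induction. Gronwall's lemma and induction give $|\xi^\nu(x)-\xi^\nu(y)|(s)\le e^{2\Lambda s}|x-y|$, hence the Lipschitz bounds. Let $p_\nu$ be either $|\xi^{\nu+1}-\xi^\nu|$ or $|X-\xi^{\nu+1}|$. For $\nu\ge1$ we have $p_\nu(s)\le\Lambda\int_0^s(p_\nu+p_{\nu-1})$, and so
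\[
p_\nu(s)\le\Lambda\int_0^se^{\Lambda(s-r)}p_{\nu-1}(r)\,dr,\qquad p_\nu(s)\le e^{\Lambda s}\frac{(\Lambda s)^\nu}{\nu!}\|p_0\| .
\]
In the first case $\|p_0\|\lesssim1+|x|+\|W\|$, and \eqref{e:R} gives $\|e\|\lesssim h_0(1+|x|+\|W\|)$. To estimate $e_i$, we may set the data outside $B(i,R)$ to zero. In the second case $\|p_0\|\le2\Lambda T$ if $|b|\le\Lambda$.
\end{proof}

\section{Expansion in the digits of the initial state}\label{a:digits}

Fix $\omega\in[0,1)^d$ and let $Q_\ell x=\omega+h_\ell\lfloor(x-\omega)/h_\ell\rfloor$, coordinatewise. The grids are nested, so $Q_{\ell-1}=Q_{\ell-1}Q_\ell$ and $|Q_\ell x-Q_{\ell-1}x|\le h_{\ell-1}$. For $\alpha\in\N_0^I$ put $|\alpha|=\sum_i\alpha_i$ and
\[
A_\alpha=\{o\}\cup\{i:\alpha_i>0\},\qquad S_\alpha=\bigcup_{i\in A_\alpha}B(i,2R),\qquad\Sigma_\alpha(x)=\sum_{j\in S_\alpha}|x_j|^2 .
\]
We join two nodes of $A_\alpha$ if their distance is at most $2R$, and we call $\alpha$ \emph{linked} if this makes $A_\alpha$ connected.

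\begin{prop}\label{p:digits}
There are real functions $f_\alpha$, jointly measurable in $(\omega,x)$, such that $f=\sum_\alpha f_\alpha$ $\mu$-a.e.\ for every $\omega$, and
\begin{enumerate}
\item[(i)] $|f_\alpha(x)|\le F_\alpha(x):=2\Gamma^{-2|\alpha|}\exp(\Gamma^{-1/2}\Sigma_\alpha(x))$;
\item[(ii)] $f_\alpha=0$ unless $\alpha$ is linked;
\item[(iii)] $f_\alpha$ depends on $x$ only through the $(Q_{\alpha_i}x)_j$ with $i\in A_\alpha$ and $j\in B(i,2R)$.
\end{enumerate}
\end{prop}

\subsection{Proof under (N)}
Put $\theta_i=\sigma_i^\dagger e_i$. Then $\sigma_i\theta_i=e_i$ by (N). For an adapted process $\theta$ let
\[
[\theta]^2=\int_0^T\|\theta\|_2^2\,ds,\qquad\calE_i(\theta)=\exp\Big(\int_0^T\theta\cdot dW_i-\tfrac12[\theta]^2\Big).
\]
In this subsection $\|\cdot\|_p$, for random variables, is the $L^p$-norm on the Wiener space.

\smallskip\noindent
{\bf Step 1: moment bounds.} Fix $x$, and put $\Xi_i=2+|x|_i+W_i^*$ and $\Omega_i=\exp(|x|_i^2/\Gamma)$. For $y,y'$ within distance $1$ of $x$, Lemma~\ref{l:local} gives
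\begin{equation}\label{e:theta}
[\theta_i(y)]\le\Gamma h_0\Xi_i=\Gamma^{-5}\Xi_i,\qquad[\theta_i(y)-\theta_i(y')]\le\Gamma|y-y'| .
\end{equation}
The reflection principle yields $\bE\exp((W_i^*)^2/(4T))\le3qV$. By Jensen's inequality, $\bE\exp((W_i^*)^2/\Gamma)\le(3qV)^{4T/\Gamma}\le2$. Therefore
\begin{equation}\label{e:Xi}
\bE\exp\big(\Xi_i^2/(3\Gamma)\big)\le4\Omega_i,\qquad\|\Xi_i\|_{4\Gamma}\le3\Gamma\,\Omega_i^{1/2},
\end{equation}
where the second bound follows from the first and $y^p\le p!\,e^y$ with $p=2\Gamma$.

Suppose that $[\theta],[\theta']\le\Gamma^{-5}\Xi_i$ and $[\theta-\theta']\le\Gamma h\,\Xi_i$ for some $h>0$. The Cauchy--Schwarz inequality and $\bE\,\calE_i(2p\theta)\le1$ give $\bE\,\calE_i(\theta)^p\le(\bE\exp(2p^2[\theta]^2))^{1/2}$. With $p=2\Gamma$ and \eqref{e:Xi}, we get $\|\calE_i(\theta)\|_{2\Gamma}\le2\Omega_i^{1/2}$, and likewise for $\theta'$. The Burkholder--Davis--Gundy inequality, whose constant in $L^p$ is $O(p)$ for $p\ge2$, shows that
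\[
\|\ln\calE_i(\theta)-\ln\calE_i(\theta')\|_{2\Gamma}\lesssim\Gamma^2h\|\Xi_i\|_{2\Gamma}+\Gamma^{-4}h\|\Xi_i\|_{4\Gamma}^2\lesssim\Gamma^3h\,\Omega_i .
\]
Using $|e^a-e^{a'}|\le(e^a+e^{a'})|a-a'|$, we conclude that
\begin{equation}\label{e:diff}
\|\calE_i(\theta)-\calE_i(\theta')\|_\Gamma\le\tfrac12\Gamma^4h\,\Omega_i^2 .
\end{equation}

For any points $y^i$ within distance $1$ of $x$, \eqref{e:theta} bounds $\sum_i[\theta_i(y^i)]^2$ by a constant plus $3V\Gamma^{-10}\sum_j\|W_j\|^2$. The $W_j$ are independent, so Novikov's condition holds, and
\begin{equation}\label{e:one}
\bE\prod_{i\in A}\calE_i(\theta_i(y^i))=1\qquad\text{for every }A\subset I .
\end{equation}

\smallskip\noindent
{\bf Step 2: the expansion.} Define $M_i(x)=\calE_i(\theta_i(x))$ for $i\ne o$, and $M_o(x)=\psi_o(\xi(T))\,\calE_o(\theta_o(x))$. By \eqref{e:xi} and Girsanov's theorem, $\xi$ solves \eqref{e:sde} under the measure with density $\prod_i\calE_i(\theta_i(x))$. Uniqueness in law gives
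\[
f(x)=\bE\prod_{i\in I}M_i(x).
\]
Let $M_i^\ell=M_i(Q_\ell x)$, except that $M_i^0=1$ for $i\ne o$. Put $Y_i^0=M_i^0$ and $Y_i^\ell=M_i^\ell-M_i^{\ell-1}$ for $\ell\ge1$, and define
\[
f_\alpha(x)=\bE\prod_{i\in I}Y_i^{\alpha_i}.
\]
We apply \eqref{e:diff} with $h=h_{\ell-1}$, taking $\theta'=0$ if $\ell=1$ and $i\ne o$. For $i=o$ we also use the Lipschitz bound for $\xi$. This gives
\[
\|Y_i^\ell\|_\Gamma\le\Gamma^4h_{\ell-1}\Omega_i^2\le\Gamma^{-2\ell}\Omega_i^2\quad(\ell\ge1),\qquad\|Y_o^0\|_\Gamma\le2\Omega_o^2,
\]
and in the same way $\sum_\ell Y_i^\ell=M_i(x)$ in $L^\Gamma$.

Each $Y_i^\ell$ depends only on the $W_j$ with $j\in B(i,R)$. Color the nodes with $V\le\Gamma$ colors so that nodes within distance $2R$ differ in color. Variables attached to nodes of one color are then independent. H\"older's inequality over the colors gives $\bE\prod_i|Y_i|\le\prod_i\|Y_i\|_\Gamma$ for any family $(Y_i)$ with this dependence. It follows that $f=\sum_\alpha f_\alpha$. It also gives (i), because $\prod_{i\in A_\alpha}\Omega_i^2\le\exp(2V\Sigma_\alpha/\Gamma)$. Property (iii) holds by construction.

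If $\alpha$ is not linked, let $A$ be a component of $A_\alpha$ that does not contain $o$. Then $\prod_{i\in A}Y_i^{\alpha_i}$ is independent of the remaining factors. Multiplying it out and using \eqref{e:one}, we find that its mean is $(1-1)^{\#A}=0$. This proves (ii).\qed

\subsection{Proof under (A)}
Let $\Pi$ be the coordinatewise projection onto $\calY$. We apply Lemma~\ref{l:local} to the bounded drift $b\circ\Pi$, which has the same solutions within $\calY$. From now on $b$ and $\psi_o$ denote the holomorphic extensions. They are still local, by the identity theorem. Fix a path of $W$, and call $x$ \emph{good} if the solution starting at $x$ stays in $\calY$.

\smallskip\noindent
{\bf Step 1: a local fixed point equation.} Put $\zeta=\Pi\xi$. Let $c$ be the path
\[
s\mapsto x+\sigma W_s+\int_0^sb(\zeta)\,dr-\zeta(s),
\]
with each coordinate clipped to $[-\Gamma h_0,\Gamma h_0]$. For good $x$ we have $\|X-\zeta\|\lesssim h_0$, so the clipping has no effect. In that case $X-\zeta$ is a fixed point of
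\[
(\calP_xw)(s)=c(s)+\int_0^s\big(b(\zeta+w)-b(\zeta)\big)\,dr .
\]
Let $\mathbb B$ be the open ball of radius $1/\Gamma$ in $C([0,T],\C^d)$. For all $x$ and all $w\in\mathbb B$, induction gives
\[
|\calP_x^\nu w|(s)\le\Gamma h_0e^{\Lambda s}+\|w\|\frac{(\Lambda s)^\nu}{\nu!}\lesssim\frac1\Gamma .
\]
In particular, all iterates are smaller than $1/\Lambda$, so they are defined and holomorphic in $w$. A second induction, with Lemma~\ref{l:local}, gives $\|\calP_x^\nu w-\calP_y^\nu w\|\lesssim|x-y|$ uniformly in $\nu$. By \eqref{e:R}, the map $H(x,w)=\calP_x^Rw$ therefore satisfies
\[
\|H(x,w)\|\le\Gamma^2h_0,\qquad\|H(x,w)-H(y,w)\|\le\Gamma^2|x-y| .
\]
Its component $H_i$ depends only on the $w_j$ with $j\in B(i,R)$ and the $x_j$ with $j\in B(i,2R)$. The function $\Theta(x,w)=\psi_o(\zeta(T)+w(T))$ is bounded by $1$ and $\Gamma$-Lipschitz in $x$. It has the same dependence as $H_o$.

\smallskip\noindent
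{\bf Step 2: the expansion.} Put $H_i^0=0$, $H_i^\ell=H_i(Q_\ell x,\cdot)$ for $\ell\ge1$, and $\Theta^\ell=\Theta(Q_\ell x,\cdot)$ for $\ell\ge0$. For $z\in\C^I$ with $|z|<\Gamma^2$ define
\begin{equation}\label{e:series}
\widetilde H_i(z,\cdot)=\sum_{\ell\ge1}z_i^\ell(H_i^\ell-H_i^{\ell-1}),\qquad
\widetilde\Theta(z,\cdot)=\Theta^0+\sum_{\ell\ge1}z_o^\ell(\Theta^\ell-\Theta^{\ell-1}).
\end{equation}
On $\mathbb B$ we have $|\widetilde\Theta|\le2$ and
\[
\|\widetilde H\|\le\sum_{\ell\ge1}\Gamma^{2\ell+2}h_{\ell-1}\le2\Gamma^{-2}\le\frac1{4\Gamma}.
\]
By Cauchy's estimate, $\widetilde H(z,\cdot)$ is a $\frac12$-contraction of the closed ball of radius $1/(2\Gamma)$. Its fixed point $w(z)$ is a uniform limit of the iterates started at $0$, hence holomorphic in $z$. At $z=\mathbf1$ the series telescope to $H(x,\cdot)$ and $\Theta(x,\cdot)$. For good $x$, uniqueness of the fixed point gives $w(\mathbf1)=X-\zeta$, and so $\widetilde\Theta(\mathbf1,w(\mathbf1))=\psi_o(X_T)$.

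Let $f_\alpha(x)$ be the expectation over $W$ of the coefficient of $z^\alpha$ in $\widetilde\Theta(z,w(z))$. The coefficients are real, and Cauchy's estimate bounds them by $2\Gamma^{-2|\alpha|}$. This gives (i). Since $\mu$-a.e.\ $x$ is a.s.\ good, it also gives $f=\sum_\alpha f_\alpha$ $\mu$-a.e.

Now cut the series \eqref{e:series} after $\ell=\alpha_i$ and $\ell=\alpha_o$, respectively. The bounds above remain valid. The iterates change only by multiples of the monomials $z_i^{\alpha_i+1}$, so the coefficient of $z^\alpha$ is unchanged. The cut system contains $x$ only through the quantities listed in (iii). In the cut system, $w_i=0$ whenever $\alpha_i=0$, and the equations for different components of $A_\alpha$ decouple. If a component $A$ does not contain $o$, then $\widetilde\Theta(z,w(z))$ does not depend on the $z_i$ with $i\in A$. Since $\alpha_i>0$ on $A$, the coefficient of $z^\alpha$ vanishes. This proves (ii).\qed

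\section{Proof of Proposition~\ref{p:approx}}\label{a:rkhs}

Throughout, $\alpha$ is linked, and $C$ depends only on $\Lambda,\Delta,q$.

\smallskip\noindent
{\bf Step 1: summability.} If $|\alpha|=\nu$, then $A_\alpha$ has at most $\nu+1$ elements. It is the range of a walk from $o$ with $2\nu$ jumps of length at most $2R$. There are thus at most $V^{2\nu}$ possible sets $A_\alpha$, and each carries at most $4^\nu$ such indices $\alpha$. Moreover, $\#S_\alpha\le(\nu+1)V$. By (H2) and Jensen's inequality,
\[
\|F_\alpha\|_{L^4(\mu)}\le2\Gamma^{-2\nu}\Lambda^{\Lambda\Gamma^{-1/2}\#S_\alpha}\le2^{\nu+2}\Gamma^{-2\nu}.
\]
As $V^2\le\Gamma^{1/2}$, we obtain
\begin{equation}\label{e:sum}
\sum_{|\alpha|\ge n}\|F_\alpha\|_{L^4(\mu)}\le\sum_{\nu\ge n}4\,(8\Gamma^{-3/2})^\nu\le8\Gamma^{-n}\qquad(n\ge0).
\end{equation}

\smallskip\noindent
{\bf Step 2: truncation in space.} Fix $n\ge1$ and $\alpha$ with $|\alpha|<n$. The set $S=S_\alpha$ is connected in $G$, contains $o$, and has at most $nV$ elements. For $j\in S$ let $\ell_j=\max\{\alpha_i:i\in A_\alpha,\ j\in B(i,2R)\}$. Then
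\[
\sum_{j\in S}(\ell_j+1)\le V\sum_{i\in A_\alpha}(\alpha_i+1)\le2nV .
\]
By (iii), $f_\alpha$ is a function on $(\R^q)^S$ that is constant on the cells of the grid with shift $\omega$ and mesh $h_{\ell_j}$ in the variable $x_j$. Each cell has volume $v\ge\Gamma^{-12qnV}$.

Let $\beta=\Lambda(nV\ln\Lambda+4n\ln\Gamma)$. Then $\mu(\Sigma_\alpha>\beta)\le\Gamma^{-4n}$ by (H2). Let $g_\alpha^\omega$ equal $f_\alpha$ on the cells that meet $\{\Sigma_\alpha\le\beta\}$, and let it vanish elsewhere. By H\"older's inequality,
\begin{equation}\label{e:cut}
\|f_\alpha-g_\alpha^\omega\|_\mu\le\Gamma^{-n}\|F_\alpha\|_{L^4(\mu)} .
\end{equation}
On the retained cells we have $\Sigma_\alpha\le\beta':=2\beta+2nV$. Their number is therefore at most $v^{-1}e^{\beta'}\int e^{-\Sigma_\alpha}\,dx\le\Gamma^{CnV}$, and $|g_\alpha^\omega|\le2e^{\beta'}\le\Gamma^{CnV}$.

\smallskip\noindent
{\bf Step 3: averaging over the grid.} Let $\omega$ be uniform on $[0,1)^d$, and put $g_\alpha=\int g_\alpha^\omega\,d\omega$. Since all $1/h_\ell$ are integers, two points lie in the same cell with probability
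\[
k^\alpha(x,y)=\prod_{j\in S}\prod_{a=1}^q\big(1-|x_{j,a}-y_{j,a}|/h_{\ell_j}\big)_+ .
\]
This kernel has a feature map with values in $L^2(d\omega;\ell^2)$, which sends $x$ to the indicator of the index of its cell. Hence $g_\alpha$ lies in the RKHS of $k^\alpha$. Its squared norm is at most the mean of the sum of the squared cell values, and so at most $\Gamma^{CnV}$.

For $h\le1$, the Fourier transform of $(1-|\cdot|/h)_+$ at frequency $\eta$ is at most $\min\{h,4/(h\eta^2)\}\le5/(h(1+\eta^2))$. That of $e^{-|\cdot|}$ is $2/(1+\eta^2)$. Thus $(1-|\cdot|/h)_+\preceq(3/h)\,e^{-|\cdot|}$, and Lemma~\ref{l:kernel} gives
\[
k^\alpha\preceq3^{q\#S}\,v^{-1}(4\Delta+4)^{2\#S}\,k_o\preceq\Gamma^{CnV}k_o .
\]
Consequently $\|g_\alpha\|_{\bH_o}\le\Gamma^{CnV}$.

\smallskip\noindent
{\bf Step 4: conclusion.} There are at most $\Gamma^n$ linked indices with $|\alpha|<n$. Let $g_o$ be the sum of the corresponding $g_\alpha$. We average \eqref{e:cut} and the expansion over $\omega$ and use \eqref{e:sum}. This gives
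\[
\|g_o\|_{\bH_o}\le\Gamma^{C_1nV},\qquad\|f-g_o\|_\mu\le16\,\Gamma^{-n},
\]
with $C_1=C_1(\Lambda,\Delta,q)$. For $n=0$ the same holds with $g_o=0$. Given $\varrho\ge1$, choose $n=\lfloor\ln\varrho/(C_1V\ln\Gamma)\rfloor$. Then $\|g_o\|_{\bH_o}\le\varrho$ and $\|f-g_o\|_\mu\le16\,\Gamma\varrho^{-1/(C_1V)}$. Finally, $\Gamma\le Ce^{CT}$ and $V\le V(C(1+T))$, so $g=\sum_oc_og_o$ has the required properties.\qed

\begin{thebibliography}{99}
\bibitem{Aro} N.~Aronszajn, Theory of reproducing kernels, Trans. Amer. Math. Soc. 68 (1950).
\bibitem{Bar} A.~R. Barron, Universal approximation bounds for superpositions of a sigmoidal function, IEEE Trans. Inform. Theory 39 (1993).
\bibitem{FMBB} D.~Fassler, R.~Morris, J.~Bramburger, S.~Brugiapaglia, Finite-data error bounds for approximating the Koopman operator: sampling measures, super-polynomial convergence and regularization, arXiv:2609.31817.
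\bibitem{GFW} T.~G\"artner, P.~Flach, S.~Wrobel, On graph kernels: hardness results and efficient alternatives, COLT 2003.
\bibitem{GAJKR} E.~Gonzalez, M.~Abudia, M.~Jury, R.~Kamalapurkar, J.~A. Rosenfeld, The kernel perspective on dynamic mode decomposition, arXiv:2106.00106.
\bibitem{GSWS} Y.~Guo, M.~Schaller, K.~Worthmann, S.~Streif, Modularized data-driven approximation of the Koopman operator and generator, preprint, 2024.
\bibitem{HPSW} M.~Hertel, F.~M. Philipp, M.~Schaller, K.~Worthmann, Koopman for stochastic dynamics: error bounds for kernel extended dynamic mode decomposition, arXiv:2512.20247.
\bibitem{KLWY} Y.~Khoo, B.~Li, Y.~Wang, S.~Yang, Learning observable propagation with sparse local moments, arXiv:2611.18448.
\bibitem{KPSSW} F.~K\"ohne, F.~M. Philipp, M.~Schaller, A.~Schiela, K.~Worthmann, $L^\infty$-error bounds for approximations of the Koopman operator by kernel extended dynamic mode decomposition, SIAM J. Appl. Dyn. Syst. 24 (2025).
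\bibitem{KLNP} V.~Kostic, K.~Lounici, P.~Novelli, M.~Pontil, Sharp spectral rates for Koopman operator learning, NeurIPS 2023.
\bibitem{LRS} E.~Lelarasmee, A.~E. Ruehli, A.~L. Sangiovanni-Vincentelli, The waveform relaxation method for time-domain analysis of large scale integrated circuits, IEEE Trans. Comput.-Aided Des. 1 (1982).
\bibitem{LMMG} Z.~Li, D.~Meunier, M.~Mollenhauer, A.~Gretton, Optimal rates for regularized conditional mean embedding learning, NeurIPS 2022.
\bibitem{MYLZ} B.~T. McDonough, C.~Yin, A.~Lucas, C.~Zhang, Lieb--Robinson bounds with exponential-in-volume tails, arXiv:2502.02652.
\bibitem{MRZ} R.~Minlos, S.~R{\oe}lly, H.~Zessin, Gibbs states on space-time, Potential Anal. 13 (2000).
\bibitem{PSWPN} F.~Philipp, M.~Schaller, K.~Worthmann, S.~Peitz, F.~N\"uske, Error analysis of kernel EDMD for prediction and control in the Koopman framework, arXiv:2312.10460.
\bibitem{Pin} I.~Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, Ann. Probab. 22 (1994).
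\bibitem{RR} A.~Rahimi, B.~Recht, Random features for large-scale kernel machines, NeurIPS 2007.
\bibitem{SK} C.~Schlosser, M.~Korda, Sparsity structures for Koopman operators, arXiv:2112.10887.
\bibitem{SSKG} M.~Sperl, L.~Saluzzi, D.~Kalise, L.~Gr\"une, Separable approximations of optimal value functions and their representation by neural networks, arXiv:2502.08559.
\bibitem{SC} I.~Steinwart, A.~Christmann, Support Vector Machines, Springer, 2008.
\bibitem{WA} D.~S. Wild, \'A.~M. Alhambra, Classical simulation of short-time quantum dynamics, arXiv:2210.11490.
\bibitem{WKR} M.~O. Williams, I.~G. Kevrekidis, C.~W. Rowley, A data-driven approximation of the Koopman operator: extending dynamic mode decomposition, J. Nonlinear Sci. 25 (2015).
\bibitem{WRK} M.~O. Williams, C.~W. Rowley, I.~G. Kevrekidis, A kernel-based method for data-driven Koopman spectral analysis, J. Comput. Dyn. 2 (2015).
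\end{thebibliography}

\end{document}
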